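# On the Number of Highly Composite Numbers and on Iterates of the Divisor Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two extremal problems on the number of divisors are studied. The first is to count the highly composite numbers up to $X$. Nicolas conjectured in 1971 that there are $(\ln X)^{c+o(1)}$ of them, where $c=\ln 30/\ln 16=1.2267\ldots$. The lower bound in this conjecture is proved, and the upper exponent is reduced from $1.71$ to $1.3073$. The conjectured upper bound remains open, but it is shown to be equivalent to an estimate for linear forms in $\ln 2$, $\ln 3$ and $\ln 5$. For the second problem, an asymptotic formula is obtained for the maximal order of the logarithm of every fixed iterate of the divisor function.

## 1. Introduction

Let $p_1<p_2<\cdots$ be the primes, and let $d(n)$ be the number of divisors of $n$. An integer $n$ is *highly composite* if $d(m)<d(n)$ for all $m<n$. We then write $n^+$ for the next highly composite number. Let $Q(X)$ count the highly composite numbers up to $X$. Writing $d^{(h)}$ for the $h$th iterate of $d$, define
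$$D_h(X)=\max_{n\le X}\ \ln d^{(h)}(n).$$

Both of the following problems go back to Ramanujan [15], who raised the second for $h=2$.

**Problem 1** (Highly composite numbers). Find the order of growth of $Q(X)$. In particular, decide the conjecture of Nicolas [13] that
$$Q(X)=(\ln X)^{1+\kappa+o(1)},\qquad 1+\kappa=\frac{\ln 30}{\ln 16}=1.2267\ldots. \tag{1}$$

**Problem 2** (Iterates). Given $h\ge2$, find an asymptotic formula for $D_h(X)$.

Sections 4 and 5 establish that, for large $X$,
$$\frac{(\ln X)^{1+\kappa}}{\ln\ln X}\ \ll\ Q(X)\ \le\ (\ln X)^{1.3073}. \tag{2}$$
This settles the lower half of (1). We do not prove the upper half. We show that it is equivalent to a Diophantine statement, which in turn follows from the Lang–Waldschmidt conjecture. Problem 2 is solved in Section 6.

Ramanujan showed that $Q(X)/\ln X\to\infty$, and Erdős [7] that $Q(X)\gg(\ln X)^{1+c}$ for some $c>0$. Nicolas [13] bounded $Q(X)$ from above by a power of $\ln X$. The best exponents known to us are those of [14]:
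$$1.13682\le\liminf\frac{\ln Q(X)}{\ln\ln X}\le1.44,\qquad \limsup\frac{\ln Q(X)}{\ln\ln X}\le1.71 .$$
The lower exponent there depends on the largest gaps between primes, and even the Riemann hypothesis would raise it only to about $1.15$.

Concerning Problem 2, Erdős and Kátai [8] proved that $D_h(X)=(\ln X)^{1/\phi_{h+1}+o(1)}$, where $\phi_1=\phi_2=1,\ \phi_3=2,\ldots$ are the Fibonacci numbers. Buttkewitz, Elsholtz, Ford and Schlage-Puchta [3] found the asymptotic formula for $h=2$. We know of none for $h\ge3$.

Our approach to Problem 1 starts from the exchange argument by which Berman and Roth [2, §§3–4] characterize the polynomials over a finite field that have the most divisors. They trade a block of irreducible factors at one multiplicity for a block of equal total degree at another. For integers such trades go back to [15], [7] and [1], and they are never exactly balanced. We use them in two ways.

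For the upper bound, we perform half of the trade that turns one highly composite number into another. The accompanying use of parity classes is a standard device for lattice points in convex sets (see [6]).

For the lower bound, we take two trades from the successive minima of one lattice. The first locates a highly composite number, and the second bounds its successor. As a result, primes are needed only in almost all short intervals. The notion of benefit and the choice of the multiplicities $1,2,4$ are taken from Nicolas [13].

Section 2 contains the precise statements. We write $[i:j]=\{i,i+1,\ldots,j\}$ and $p_0=1$. The parameter $x$ is always a large real number, and $\ell=\ln x$.

## 2. Summary of results

For $k\ge1$, put $c_k=\log_2(1+1/k)$ and $x_k=x^{c_k}$. We abbreviate
$$\alpha=c_2=0.58496\ldots,\qquad \beta=c_4=0.32192\ldots.$$
Then $\kappa=(\alpha+\beta)/4$, and $c_6=0.22239\ldots$ is smaller than $\kappa$.

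For $v=(v_1,v_2,v_4)$, define
$$L(v)=v_1+\alpha v_2+\beta v_4 .$$
By unique factorization, $L(v)\ne0$ for every nonzero $v\in\mathbb Z^3$. Let
$$\mathcal V_x(\gamma)=\{v\in\mathbb Z^3:\ |L(v)|\le\gamma,\ \ v_2^2\le\gamma x_2,\ \ v_4^2\le\gamma x_4\}.$$
Let $\gamma_0(x)$ be the least $\gamma$ for which this set contains a nonzero vector, and put
$$\Delta(x)=x^{-\kappa}/\gamma_0(x).$$
The box defining $\mathcal V_x(\gamma)$ has volume $8\gamma^2x^{2\kappa}$, so Minkowski's theorem gives $\gamma_0(x)\le x^{-\kappa}$. Trivially $\gamma_0(x)\ge x^{-\alpha}$. Hence $1\le\Delta(x)\le x$. It is also clear that $\Delta(z)\asymp\Delta(x)$ when $z\asymp x$.

*Upper bounds on $Q(X)$.* The *level vector* of a highly composite number $n$ is $a=(a_k)_{k\ge1}$, where $a_k$ is the number of primes $p$ with $p^k\mid n$. Section 3 proves the following structural facts.

**Proposition 1.** *Consider the level vectors of the highly composite numbers $n\le e^x$.*

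*(a) Each satisfies $p_{a_k}\ll x_k$ for $k\in[1:6]$.*

*(b) Together they occupy at most $x^{o(1)}$ residue classes modulo $2$.*

In Section 4 these facts reduce the upper bound to a count of lattice points.

**Proposition 2.** *Uniformly for $0<\gamma\le x^{-c_6}$,*
$$Q(e^x)\le x^{1+o(1)}\,|\mathcal V_x(\gamma)|/\gamma .$$

**Theorem 3.** *As $X\to\infty$,*
$$\limsup\frac{\ln Q(X)}{\ln\ln X}\le1+\frac\alpha4+\frac\beta2<1.3073,\qquad \liminf\frac{\ln Q(X)}{\ln\ln X}\le1+\frac{\beta+c_6}2<1.2722 .$$

*Lower bound on $Q(X)$.* Let $N_x=\prod_{k\ge1}\prod_{p\le x_k}p$ be Ramanujan's superior highly composite number with parameter $x$. Section 5 bounds the gaps that follow it.

**Proposition 4.** *There are a constant $\xi>0$ and a set of real numbers of density one, called regular, with the following property. If $x$ is large and regular, and $n$ is highly composite with $0\le\ln(n/N_x)\le x^{1/3}$, then*
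$$\ln(n^+/n)\ll \ell\,x^{-\kappa}\Delta(x)^{-\xi}.$$

Propositions 2 and 4 lead to our main result.

**Theorem 5.** *For all large $x$,*
$$\frac{x^{1+\kappa}}{\ln x}\,\Delta(x)^{\xi}\ \ll\ Q(e^x)\ \le\ x^{1+\kappa+o(1)}\,\Delta(x).$$
*Consequently the lower bound in (2) holds, and (1) is true if and only if $\Delta(x)=x^{o(1)}$.*

*Iterates of the divisor function.* For a nonincreasing integrable function $f\ge0$ on $(0,\infty)$, define
$$(Tf)(u)=\sup\Big\{t\ge0:\int_t^\infty f>u\Big\},\qquad \sup\emptyset=0 .$$
Let $\mathcal F$ be the set of nonzero, bounded, nonincreasing functions $(0,\infty)\to\mathbb Z_{\ge0}$ with bounded support. Put
$$J(f)=\int_0^\infty\ln(1+f),\qquad I_h(f)=\int_0^\infty T^{h-1}f,\qquad \Phi_h=\frac{\phi_h}{\phi_{h+1}^{\phi_{h+1}}}\prod_{j=1}^{h-1}\phi_j^{\phi_{h-j}} .$$

**Theorem 6.** *For every fixed $h\ge2$, the constant $C_h=\sup\{J(f):f\in\mathcal F,\ \Phi_hI_h(f)\le1\}$ is positive and finite, and*
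$$D_h(X)=(C_h+o(1))\,\frac{(\ln X)^{1/\phi_{h+1}}}{\ln\ln X}.$$

For $h=2$, let $t_r$ be the length of $\{f\ge r\}$. Then $J(f)=\sum t_r\ln(1+1/r)$ and $\Phi_2I_2(f)=\frac18\sum t_r^2$. The Cauchy–Schwarz inequality gives $C_2=\big(8\sum_r\ln^2(1+1/r)\big)^{1/2}$, which is the constant of [3].

## 3. Structure of highly composite numbers

For a finitely supported sequence $a=(a_k)_{k\ge1}$ of nonnegative integers, define
$$n(a)=\prod_k p_1p_2\cdots p_{a_k},\qquad F(a)=\ln n(a),\qquad G(a)=\sum_kc_ka_k .$$
The exponent of $p_i$ in $n(a)$ is $r_i=|\{k:a_k\ge i\}|$. Since $(c_k)$ decreases,
$$\log_2(r_i+1)=c_1+\cdots+c_{r_i}\ \ge\sum_{k:\,a_k\ge i}c_k .$$
Summing over $i$ gives $\log_2d(n(a))\ge G(a)$, with equality when $a$ is nonincreasing.

Sorting the exponents of an integer into nonincreasing order preserves its number of divisors and does not increase it. So a highly composite number with level vector $a$ equals $n(a)$. Moreover, $n^+$ is the least integer with more divisors than $n$. These remarks prove the following lemma.

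**Lemma 7.** *Let $n$ be highly composite with level vector $a$, and let $a'$ be any sequence as above.*

*(a) If $G(a')\ge G(a)$, then $F(a')\ge F(a)$.*

*(b) If $G(a')>G(a)$, then $\ln(n^+/n)\le F(a')-F(a)$.*

*Proof of Proposition 1.* (a) Let $m=\lceil\ell\rceil$. Since $p_1\cdots p_{a_1}\le e^x$, Chebyshev's estimates give $p_{a_1+m}\le Cx$ for an absolute constant $C$. This covers $k=1$.

Let $k\in[2:6]$. The claim is trivial if $a_k<2m$. Otherwise, decrease $a_k$ by $m$ and increase $a_1$ by $\lceil mc_k\rceil\le m$. This block exchange does not decrease $G$, so Lemma 7(a) yields
$$m\ln p_{a_k-m+1}\le(mc_k+1)\ln(Cx).$$
Thus $p_{a_k-m+1}\ll x_k$. Since $a_k\le2(a_k-m+1)$, we also have $p_{a_k}\ll x_k$.

(b) Suppose that $p$ has exponent $r\ge1$ in $n$. The integer $np_{a_1+1}/p^{\lceil r/2\rceil}$ has at least $d(n)$ divisors, so $p^{r/2}\le Cx$. In particular, all exponents are $O(\ell)$.

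Taking $K=\lceil\ell/\sqrt{\ln\ell}\rceil$, we also get $\ln p_{a_K}\ll\sqrt{\ln\ell}$, and hence $a_K\le\sqrt\ell$. The entries $a_k$ with $k\ge K$ are therefore determined by the exponents of the first $\lfloor\sqrt\ell\rfloor$ primes. The number of classes modulo $2$ is at most $2^K\,O(\ell)^{\sqrt\ell}=x^{o(1)}$. ∎

## 4. Upper bounds on $Q(X)$

**Lemma 8.** *Let $n<n'$ be highly composite, with level vectors $a\equiv a'\pmod 2$. Then*
$$\sum_k\frac{(a'_k-a_k)^2}{4\,p_{\max(a_k,a'_k)}}\ \le\ \ln(n'/n).$$

*Proof.* The sequence $b=(a+a')/2$ has integer entries, and $G(b)>G(a)$. By Lemma 7(a), $F(b)\ge F(a)$. Writing $j_k=|a'_k-a_k|/2$, we obtain
$$\ln(n'/n)\ \ge\ F(a)+F(a')-2F(b)=\sum_k\sum_{i=1}^{j_k}\ln\frac{p_{b_k+i}}{p_{b_k+i-j_k}} .$$
The two primes in each quotient differ by at least $j_k$. Each logarithm is therefore at least $j_k/p_{b_k+j_k}$. ∎

*Proof of Proposition 2.* By Proposition 1(a), there is $C\ge1$ such that $p_{a_k}\le Cx_{\min(k,6)}$ for all $k$ and all highly composite $n\le e^x$. For these numbers, $F(a)+G(a)\in[0,3x]$.

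Divide this range into intervals of length $\gamma/(36C)$. Group the numbers according to the interval containing $F(a)+G(a)$ and the class of $a$ modulo $2$. By Proposition 1(b), there are at most $x^{1+o(1)}/\gamma$ groups.

Let $n$ be the smallest member of a group, let $n'$ be any member, and put $w=a'-a$. Both $F$ and $G$ increase along the highly composite numbers. Hence both $F(a')-F(a)$ and $G(a')-G(a)$ lie in $[0,\gamma/(36C)]$, and Lemma 8 gives
$$|w_k|\le\tfrac13\sqrt{\gamma\,x_{\min(k,6)}} .$$
Since $\gamma x_6\le1$, we have $w_k=0$ for $k\ge6$.

Now $c_3=1-\alpha$ and $c_5=\alpha-\beta$. Therefore
$$G(a')-G(a)=L(v),\qquad v=(w_1+w_3,\ \ w_2-w_3+w_5,\ \ w_4-w_5),$$
and the bounds above show that $v\in\mathcal V_x(\gamma)$. Distinct highly composite numbers have distinct values of $G$. So the group has at most $|\mathcal V_x(\gamma)|$ members. ∎

*Proof of Theorem 3.* Suppose that $x^{-\beta}\le\gamma\le x^{-c_6}$ and that
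$$\operatorname{dist}(q\alpha,\mathbb Z)>2\gamma\quad\text{for all integers } 1\le q\le2\sqrt{\gamma x_2}. \tag{3}$$
Taking differences shows that a vector of $\mathcal V_x(\gamma)$ is then determined by $v_4$. Hence $|\mathcal V_x(\gamma)|\le3\sqrt{\gamma x_4}$, and Proposition 2 gives
$$Q(e^x)\le x^{1+\beta/2+o(1)}\gamma^{-1/2}. \tag{4}$$

A recent preprint of Chudnovsky [4] (see also [5, Corollary 1.2]) proves that the irrationality exponent of $\ln3/\ln2$ is at most $3$. That is, $\operatorname{dist}(q\alpha,\mathbb Z)\gg_\varepsilon q^{-2-\varepsilon}$ for every $\varepsilon>0$. For small fixed $\varepsilon$ and all large $x$, this implies (3) with $\gamma=x^{-\alpha/2-\varepsilon}$. The first bound now follows from (4).

For the second bound, let $q_*$ be a large denominator of a convergent of $\alpha$. Then $\operatorname{dist}(q\alpha,\mathbb Z)>1/(2q_*)$ for $1\le q<q_*$. Define $x$ by $q_*=4x^{(\alpha-c_6)/2}$, and take $\gamma=x^{-c_6}$. Since $(\alpha-c_6)/2<c_6$, condition (3) holds and (4) applies. ∎

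*Remark 1.* Only the first bound of Theorem 3 uses [4]. Without it, the choice $\gamma=x^{-\beta}$ and the trivial estimate $|\mathcal V_x(\gamma)|\ll\sqrt{\gamma x_2}$ already give the upper exponent $1+2\kappa<1.4535$.

## 5. Lower bound on $Q(X)$

### 5.1. Regular values of $x$

Let $\mathcal E$ be the set of real $z\ge2$ for which $(z,z+z^{0.14}]$ contains fewer than $z^{0.14}/(2\ln z)$ primes. We use the following known fact: there is $\delta>0$ such that
$$\operatorname{meas}(\mathcal E\cap[2,Y])\ll Y^{1-2\delta}. \tag{5}$$
Indeed, Gafni and Tao [9] deduce from the zero density estimate of Guth and Maynard [10] that the prime number theorem in intervals of length $z^\theta$ holds outside a set of power-saving measure whenever $\theta>2/15$. We may assume that $\delta\le0.001$.

Call $y$ *good* if
$$\operatorname{meas}(\mathcal E\cap[y-R,y+R])\le Ry^{-\delta}\quad\text{for all }0<R\le y/2 .$$
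By (5) and the Hardy–Littlewood maximal inequality, the numbers in $[Y,2Y]$ that are not good have measure $O(Y^{1-\delta})$.

Call $x$ *regular* if $x_1$, $x_2$ and $x_4$ are good. The maps $x\mapsto x_k$ have bounded distortion on dyadic intervals, so the regular numbers have density one.

**Lemma 9.** *Let $y$ be large and good, and let $y^{0.145}\le U\le y^{0.6}$. If $|i-\pi(y)|\le U$ and $|j-\pi(y)|\le U$, then*
$$\Big|\ln\frac{p_i}y\Big|\ll\frac{U\ln y}y,\qquad \Big|\ln\frac{p_i}{p_j}\Big|\ll\frac{(|i-j|+Uy^{-\delta})\ln y}y .$$

*Proof.* Put $R=16U\ln y$, and let $S\subseteq[y-R,y+R]$ be an interval of length $|S|\ge4Ry^{-\delta}$. Since $Ry^{-\delta}\ge(2y)^{0.14}$, the points $z\in S\setminus\mathcal E$ with $z+z^{0.14}\in S$ have measure at least $|S|/2$.

Integrate the number of primes in $(z,z+z^{0.14}]$ over these points. Each prime of $S$ is counted on a set of measure at most $(2y)^{0.14}$. It follows that $S$ contains at least $|S|/(8\ln y)$ primes.

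Applying this to the two halves of $[y-R,y+R]$ shows that $p_i$ and $p_j$ lie in that interval. This gives the first estimate. Applying it to the interval between $p_i$ and $p_j$ shows that
$$|p_i-p_j|\le\max\{4Ry^{-\delta},\ 8(|i-j|+1)\ln y\},$$
which gives the second. ∎

### 5.2. Proof of Proposition 4

Fix $x$ and $n$ as in the proposition, and let $a$ be the level vector of $n$. We identify $v\in\mathbb Z^3$ with the sequence whose entries at $k=1,2,4$ are $v_k$ and whose other entries vanish.

For $\sigma>0$, consider the norm
$$\|v\|_\sigma=\max\Big\{\frac{|L(v)|}\sigma,\ \frac{|v_2|}{\sqrt{x_2}},\ \frac{|v_4|}{\sqrt{x_4}}\Big\}.$$
Let $\lambda_1(\sigma)\le\lambda_2(\sigma)\le\lambda_3(\sigma)$ be its successive minima on $\mathbb Z^3$. The function $\lambda_3$ is positive, continuous and nonincreasing, and the unit vectors show that $\lambda_3(1)\le1$. Hence there is $s\in(0,1]$ with
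$$\lambda_3(s)=s .$$

From now on $\sigma=s$, and we omit it from the notation. The unit ball has volume $8sx^{2\kappa}$, so Minkowski's second theorem gives
$$\tfrac16x^{-2\kappa}\le s^2\lambda_1\lambda_2\le x^{-2\kappa}. \tag{6}$$
In particular, $s\ge\frac12x^{-\kappa/2}$. Since $(1-\kappa/\beta)/2=0.1478\ldots$, Lemma 9 applies with $y=x_k$ and $U=Cs\sqrt{x_k}$, for $k\in\{1,2,4\}$ and any fixed $C\ge1$. We also note that
$$|v_k|\le3\|v\|\sqrt{x_k},\qquad k\in\{1,2,4\}. \tag{7}$$

Let $a^*=(\pi(x_k))_{k\ge1}$, so that $N_x=n(a^*)$. The *benefit* of a sequence $b$ is
$$\operatorname{ben}(b)=F(b)-F(a^*)-\ell\,\big(G(b)-G(a^*)\big)=\sum_k\sum_i\Big|\ln\frac{p_i}{x_k}\Big|, \tag{8}$$
where $i$ runs over $\min(b_k,a_k^*)<i\le\max(b_k,a^*_k)$. The benefit is nonnegative. Thus $F(b)<F(a^*)$ implies $G(b)<G(a^*)$, and so $N_x$ is highly composite.

The first exchange locates $a$.

**Lemma 10.** *For $k\in\{1,2,4\}$, we have $|a_k-a_k^*|\ll s\sqrt{x_k}$.*

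*Proof.* Put $t=G(a)-G(a^*)$. Since $n\ge N_x$ and $\operatorname{ben}(a)\ge0$, we have $0\le t\le x^{1/3}$.

There are three independent integer vectors of norm at most $s$. So every point of $\mathbb R^3$ is within $3s/2$ of $\mathbb Z^3$. Applying this to $(t+2s^2,0,0)$ gives $u\in\mathbb Z^3$ with
$$t\le L(u)\le t+4s^2,\qquad |u_2|\le2s\sqrt{x_2},\qquad |u_4|\le2s\sqrt{x_4}.$$
It follows that $|u_1|\ll x^{1/3}\le s\sqrt{x_1}$.

By (8) and Lemma 9, $\operatorname{ben}(a^*+u)\ll\ell s^2$. Since $G(a^*+u)\ge G(a)$, Lemma 7(a) gives $F(a)\le F(a^*+u)$. Therefore
$$\operatorname{ben}(a)\le\operatorname{ben}(a^*+u)+4\ell s^2\ll\ell s^2. \tag{9}$$

Suppose that $|a_k-a^*_k|\ge U=Cs\sqrt{x_k}$, and put $H=U\ell/200$. Then $x^{0.04}\le H\le x_k/2$. By the Brun–Titchmarsh inequality [12], the interval $(x_k-H,x_k+H]$ contains at most $4H/\ln(2H)\le U/2$ primes. So at least $U/2$ terms of (8) are at least $H/(2x_k)$, and
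$$\operatorname{ben}(a)\ge C^2\ell s^2/800 .$$
For a large enough absolute constant $C$, this contradicts (9). ∎

The second exchange starts from $a$. Define the linear form
$$\Lambda(v)=\sum_{k\in\{1,2,4\}}v_k\ln p_{a_k}.$$

**Lemma 11.** *If $v\in\mathbb Z^3$ and $0<\|v\|\le2s$, then $|\Lambda(v)|\ll\ell s\|v\|$ and*
$$\ln(n^+/n)\ll|\Lambda(v)|+\ell\|v\|\big(\|v\|+sx^{-\delta\beta}\big).$$

*Proof.* We have $\Lambda(v)=\ell L(v)+\sum_kv_k\ln(p_{a_k}/x_k)$. By Lemmas 9 and 10, $|\ln(p_{a_k}/x_k)|\ll\ell s/\sqrt{x_k}$. Together with (7), this proves the first claim.

Replacing $v$ by $-v$ if necessary, we may assume that $L(v)>0$. Lemma 7(b) then gives $\ln(n^+/n)\le F(a+v)-F(a)$.

The passage from $a$ to $a+v$ inserts or removes $|v_k|$ primes $p_i$ at level $k$. Their indices satisfy $|i-a_k|\le|v_k|$ and $|i-a_k^*|\ll s\sqrt{x_k}$. By Lemma 9 and (7),
$$\Big|\ln\frac{p_i}{p_{a_k}}\Big|\ll\frac{\ell\,(\|v\|+sx_k^{-\delta})}{\sqrt{x_k}} .$$
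Summing over these primes, and using $x_k\ge x^\beta$, bounds $F(a+v)-F(a)-\Lambda(v)$ as required. ∎

*Proof of Proposition 4.* Let $v'$ and $v''$ be independent integer vectors of norms $\lambda_1$ and $\lambda_2$. Lemma 11, applied to $v'$, and (6) give
$$\ln(n^+/n)\ll\ell s\lambda_1\le\ell x^{-\kappa}(\lambda_2/\lambda_1)^{-1/2}. \tag{10}$$
This already suffices for the lower bound in (2). It remains to gain a power of $\Delta(x)$.

Put
$$M=\Big\lfloor\min\big\{(s/\lambda_2)^{1/3},\ x^{\delta\beta/2}\big\}\Big\rfloor\ge1 .$$
On the $(M+1)^2$ vectors $iv'+jv''$ with $i,j\in[0:M]$, the form $\Lambda$ is $O(\ell sM\lambda_2)$. So two of them differ by a nonzero vector $v$ with
$$|\Lambda(v)|\ll\ell s\lambda_2/M,\qquad \|v\|\le2M\lambda_2\le2s/M^2 .$$
Since $x^{-\delta\beta}\le M^{-2}$, Lemma 11 gives $\ln(n^+/n)\ll\ell s\lambda_2/M$. Taking the geometric mean of this and the first bound in (10), and using (6), we get
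$$\ln(n^+/n)\ll\ell x^{-\kappa}M^{-1/2}. \tag{11}$$

Write $\gamma_0=\gamma_0(x)$. A nonzero vector of $\mathcal V_x(\gamma_0)$ has norm at most $\max\{\gamma_0/s,\sqrt{\gamma_0}\}\le2\sqrt{\gamma_0}$. Hence $s/\lambda_1\ge\frac14\Delta(x)^{1/2}$, and
$$\max\big\{\lambda_2/\lambda_1,\ (s/\lambda_2)^{1/3}\big\}\ge(s/\lambda_1)^{1/4}\gg\Delta(x)^{1/8}.$$
As $\Delta(x)\le x$, it follows that $\max\{\lambda_2/\lambda_1,M\}\gg\Delta(x)^{\delta\beta/2}$. Now (10) and (11) prove the proposition with $\xi=\delta\beta/4$. ∎

### 5.3. Proof of Theorem 5

For the upper bound, take $\gamma=\gamma_0(x)/2$ in Proposition 2. This is allowed because $\kappa>c_6$, and $\mathcal V_x(\gamma)=\{0\}$.

For the lower bound, let $z\in[x/4,x/2]$ be regular, and put
$$S_z=[\ln N_z,\ \ln N_z+z^{1/3}].$$
The prime number theorem gives $\ln N_z\sim z$, so $S_z\subseteq[0,x]$. Start from the highly composite number $N_z$ and apply Proposition 4 repeatedly. This yields
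$$\gg x^{1/3+\kappa}\Delta(x)^\xi/\ell$$
highly composite numbers whose logarithms lie in $S_z$.

By Lemma 9 with $y=z$ and $U=2z^{1/3}/\ln z$, there is an absolute constant $C$ such that $(z,z+Cx^{1/3}]$ contains more than $z^{1/3}/\ln z$ primes. If $z'\ge z+Cx^{1/3}$, these primes divide $N_{z'}/N_z$, so $S_z$ and $S_{z'}$ are disjoint.

The regular numbers have density one, so $[x/4,x/2]$ contains $\gg x^{2/3}$ of them with this spacing. Summing over these values of $z$ completes the proof. ∎

*Remark 2.* The Lang–Waldschmidt conjecture [11] predicts that
$$|L(v)|\gg_\varepsilon\big(\max\{1,|v_2|\}\max\{1,|v_4|\}\big)^{-1-\varepsilon}$$
for nonzero $v\in\mathbb Z^3$. For small $\varepsilon$, the product in parentheses is at most $x^{\kappa-\varepsilon}$ on $\mathcal V_x(x^{-\kappa-\varepsilon})$. That set would then be $\{0\}$ for large $x$. So the Lang–Waldschmidt conjecture implies (1), with no hypothesis on primes.

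Conversely, suppose that $\Delta(x)=x^{o(1)}$. Taking $v_4=0$ and choosing $x$ so that $v_2^2=x^{\alpha-\kappa-\varepsilon}$ shows that $\ln3/\ln2$ has irrationality exponent at most
$$(\alpha+\kappa)/(\alpha-\kappa)=2.265\ldots.$$
Any proof of the remaining half of (1) must therefore improve the bound $3$ of [4].

## 6. Iterates of the divisor function

This section proves Theorem 6. Fix $h\ge2$ and put $x=\ln X$. Implied constants may depend on $h$.

Let $e_1(m)\ge e_2(m)\ge\cdots$ be the exponents in the factorization of $m$, padded with zeros. By a *chain* we mean integers $m_1,\ldots,m_h$ with $m_j=d(m_{j+1})$ for $j<h$.

Define the scales
$$A=A_1=x^{1/\phi_{h+1}}/\ell,\qquad B_1=1,\qquad A_{j+1}=A_jB_j,\qquad B_{j+1}=A_j\ln A_j .$$
The *profiles* of a chain are the functions
$$f_j(t)=e_{\lceil tA_j\rceil}(m_j)/B_j,\qquad t>0 .$$
In this notation,
$$\ln d^{(h)}(m_h)=\ln d(m_1)=A\,J(f_1). \tag{12}$$

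By induction, $\ln A_j\sim\phi_j\ln A$. The numbers $Z_j=A_j\ln A$ therefore satisfy $Z_{j+1}\sim\phi_{j-1}Z_jZ_{j-1}$ for $j\ge2$, with $Z_1=Z_2\sim x^{1/\phi_{h+1}}/\phi_{h+1}$. Solving this recursion gives
$$A_hB_h\ln A_h\sim\phi_hZ_{h+1}\sim\Phi_h\,x. \tag{13}$$

The first lemma refines the construction of [15] and [8].

**Lemma 12.** *For every $f\in\mathcal F$ there are chains with $J(f_1)\to J(f)$ and $\ln m_h\sim\Phi_hI_h(f)\,x$ as $x\to\infty$.*

*Proof.* Take $m_1=\prod_ip_i^{f(i/A)}$. Given $m_j$, list its prime factors with multiplicity as $q_1\ge q_2\ge\cdots$, and put $m_{j+1}=\prod_ip_i^{q_i-1}$.

We claim that $f_j\to g_j:=T^{j-1}f$ almost everywhere, and that the values and the support of $f_j$ stay bounded. This is clear for $j=1$.

Assume it for $j$, and fix $t>0$. The number of $q_i$ exceeding $p_{\lfloor tA_j\rfloor}\sim tB_{j+1}$ is
$$\sum_{i>tA_j}e_i(m_j)=\Big(\int_t^\infty g_j+o(1)\Big)A_{j+1}.$$
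The integral is continuous in $t$, and strictly decreasing where it is positive. Inverting it gives $f_{j+1}\to Tg_j$. There are $O(A_{j+1})$ numbers $q_i$, each $O(B_{j+1})$, so the claim holds for $j+1$.

Finally,
$$\ln m_h=\sum_ie_i(m_h)\ln p_i\sim I_h(f)A_hB_h\ln A_h,$$
and we apply (13). ∎

In a general chain, a single factor $e_i(m_{j+1})+1$ may absorb several primes of $m_j$. The next lemma will show that this rarely happens to large primes.

**Lemma 13.** *In every chain with $m_h\le e^x$,*
$$t^{\phi_{h-j+2}}f_j(t)^{\phi_{h-j+1}}\ll1\qquad\text{for }j\in[1:h]\text{ and }t\ge A^{-1/2}.$$

*Proof.* We prove the following statement by downward induction on $j$. For every fixed $\eta>0$, if $W\ge x^\eta$ is an integer and $e_W(m_j)\ge E\ge1$, then
$$(W\ell)^{\phi_{h-j+2}}E^{\phi_{h-j+1}}\ll_\eta x. \tag{14}$$
For $j=h$, this follows from $x\ge E\ln(p_1\cdots p_W)$.

Let $j<h$. Counted with multiplicity, $m_j$ has at least $WE/2$ prime factors that are at least $p_{\lceil W/2\rceil}\gg_\eta W\ell$. In the product
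$$m_j=\prod_i\big(e_i(m_{j+1})+1\big), \tag{15}$$
every factor is at most $2x+1$, so it contains only $O_\eta(1)$ of these primes. Hence $m_{j+1}$ has $\gg_\eta WE$ exponents of size $\gg_\eta W\ell$. The induction hypothesis and the Fibonacci recursion give (14).

The same recursion shows that $(A_j\ell)^{\phi_{h-j+2}}B_j^{\phi_{h-j+1}}\asymp x$. Dividing (14) by this relation proves the lemma. ∎

*Proof of Theorem 6.* Replacing $f(t)$ by $f((1+\varepsilon)t)$ divides $J(f)$ by $1+\varepsilon$ and $I_h(f)$ by $(1+\varepsilon)^{\phi_{h+1}}$. Therefore $C_h>0$, and Lemma 12 together with (12) gives
$$\liminf D_h(X)/A\ge C_h .$$

For the converse, take any sequence of chains with $m_h\le e^x$ and $x\to\infty$. The profile $f_1$ is integer-valued, and $\phi_{h+1}\le2\phi_h$. So by Lemma 13 its support is uniformly bounded, and $f_1(t)\ll t^{-2}$ for $t\ge A^{-1/2}$. The range $t<A^{-1/2}$ contributes only $O(A^{-1/2}\ell)=o(1)$ to $J(f_1)$. In particular $J(f_1)=O(1)$, which shows that $C_h$ is finite.

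By Helly's selection theorem, we may pass to a subsequence along which $f_1$ converges pointwise to a function $f$. Dominated convergence gives $J(f_1)\to J(f)$. It remains to show that $J(f)\le C_h$. We may assume that $f\ne0$. By monotone convergence, it suffices to show that $\Phi_hI_h(g)\le1$ for each truncation $g=\min\{f,r\}\in\mathcal F$, where $r$ is a positive integer.

Put $g_j=T^{j-1}g$. We claim that $\liminf f_j\ge g_j$ pointwise. This holds for $j=1$.

Assume it for some $j<h$, and fix $t,u>0$ with $u<\int_t^\infty g_j$. By Fatou's lemma, the number of prime factors of $m_j$ exceeding $p_{\lfloor tA_j\rfloor}\sim tB_{j+1}$, counted with multiplicity, is at least
$$\sum_{i>tA_j}e_i(m_j)\ge\Big(\int_t^\infty g_j-o(1)\Big)A_{j+1}.$$

A factor in (15) that contains two or more of these primes is $\gg_t B_{j+1}^2$. Since $B_{j+1}\to\infty$, Lemma 13 applied to $f_{j+1}$ shows that there are only $o(A_{j+1})$ such factors. Each of them contains $O(1)$ of the primes.

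Consequently, for large $x$, at least $\lceil uA_{j+1}\rceil$ factors in (15) exceed $p_{\lfloor tA_j\rfloor}$. This means that $\liminf f_{j+1}(u)\ge t$. Taking the supremum over $t$ proves the claim.

By the rearrangement inequality, Fatou's lemma and (13),
$$x\ \ge\ \ln m_h\ \ge\ \sum_ie_i(m_h)\ln p_i\ \ge\ \big(\Phi_hI_h(g)-o(1)\big)x .$$
Hence $\Phi_hI_h(g)\le1$. ∎
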